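\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sL}{{\mathscr L}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Magnetic flat bands of chiral TBG]{Flat bands of chiral twisted bilayer graphene in a magnetic field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

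\begin{document}

\begin{abstract}
We give a short proof of the theorem of Becker and Zhu on the number and the Chern number of the flat bands of chiral twisted bilayer graphene in a constant magnetic field. A zero mode at the most negative integer flux that admits one cannot vanish anywhere. It brings the operator into triangular form, with two Landau operators on the diagonal, and the theorem can be read off. The argument covers non-magic angles and magic angles of every multiplicity at once, and it needs no prior information on the zeros of the flat band functions. It also corrects the statement at the critical flux, where the Chern number is $-1$ and not $-2$.
\end{abstract}

\maketitle

\section{Introduction}

The bands of twisted bilayer graphene (TBG) near zero energy become very narrow at certain twisting angles, the \emph{magic angles} \cite{BM11}. In the chiral limit of the Bistritzer--MacDonald model they are exactly flat \cite{TKV19,BEWZ22}, and they stay flat in a perpendicular magnetic field \cite{PM21,SS21}. For a constant field $B$ the chiral Hamiltonian is
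\begin{equation}\label{eq:model}
H_B=\begin{pmatrix}0&\cD_B^*\\ \cD_B&0\end{pmatrix},\quad
\cD_B=\begin{pmatrix}a_B&\alpha U(z)\\ \alpha U(-z)&a_B\end{pmatrix},\quad
a_B=2D_{\bar z}-\frac{iB}{2}z.
\end{equation}
Here $U$ describes the tunnelling between the layers, and $\alpha$ is proportional to the inverse twisting angle.

Becker and Zhu \cite[Theorems 3--5]{BZ24} showed that a magnetic field detects the multiplicity $m$ of a magic angle. They treat $m=1$, $m=2$, and non-magic angles, for which we set $m=0$. Suppose that there are $p>0$ flux quanta per $q$ moir\'e cells. If $p>mq$, there are $2p$ gapped flat bands with Chern number $-2$. If $p<mq$, there are $2mq$ gapped flat bands with total Chern number $0$. If $p=mq$, the gap closes at one quasi-momentum.

In this article we prove this result for all $m$, all $\alpha\in\CC$ and smooth $U$ by a single argument. One assertion of \cite{BZ24} has to be changed: at $p=mq$ the Chern number is $-1$, not $-2$. Remark \ref{rem:compare} explains the discrepancy, and also corrects the sign of the touching point and two misprinted band counts.

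The relation to two Landau operators in opposite effective fields is known. For a flat band function with one simple zero, Popov and Milekhin \cite{PM21} diagonalize $\cD_B$ by constructing a second, singular solution. In the same situation, Sheffer and Stern \cite[Appendix C]{SS21} count zero modes with a triangular form whose frame degenerates at the zero. Iugov and Nekrasov \cite[\S 3.3]{IN25} obtain a triangular form of $\cD_0$ for every $m$ from the Yang--Mills flow and the Atiyah--Bott stratification. The proof in \cite{BZ24} compares zeros case by case. It rests on the theorems of Becker, Humbert and Zworski that relate multiplicities to zeros \cite{BHZ22,BHZ23b}, on the Riemann--Roch theorem and an index formula, and, for the Chern numbers, on deformation in $\alpha$ and the St\v{r}eda formula.

Our simplification is to reverse the order of the argument. We take the \emph{largest} integer $n$ for which there is a zero mode at $-n$ flux quanta per cell. This mode has no zeros, since division by a theta function would otherwise increase $n$. It therefore gives a triangular form in a smooth global frame, and setting $B=0$ in that form shows that $n=m$. None of the tools just listed is needed. The extremal choice is the classical device of a line subbundle of maximal degree, see \cite{Gr57,At57}. Division by a theta function entered this subject in \cite{TKV19}, and for simple magic angles the resulting spinor appears in \cite{WZMC21,PM21,SS21}.

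The article is organized as follows.
\begin{itemize}
\item Section \ref{s:model} fixes the model and the boundary conditions.
\item Section \ref{s:landau} proves the standard facts on Landau levels that we use.
\item Section \ref{s:main} contains the main result, Theorem \ref{t:main}, and its proof.
\item Section \ref{s:explicit} derives the remaining assertions of \cite[Theorems 3--5]{BZ24}: the explicit Bloch functions and the position of the band touching.
\end{itemize}

\section{The magnetic chiral model}\label{s:model}

\noindent\textbf{Notation.} We write $z=x_1+ix_2$, $2D_{\bar z}=-i(\partial_{x_1}+i\partial_{x_2})$ and $e_k(z)=e^{i\Re(z\bar k)}$, so that $2D_{\bar z}e_k=ke_k$. The dual of a lattice $\Lambda$ is $\Lambda^*=\{k: e_k|_\Lambda=1\}$. The components of a $\CC^2$-valued function $\psi$ are $\psi^1,\psi^2$.

\subsection{Lattices and magnetic translations}
Let $\omega=e^{2\pi i/3}$, $\zeta_j=\frac{4\pi i}{3}\omega^j$ and $\Gamma=\zeta_1\ZZ\oplus\zeta_2\ZZ$. Put
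\[
k_0=-i,\qquad b=2\pi/|\CC/\Gamma|.
\]
Thus $b$ is the field with one flux quantum per cell. We have $\Re(\zeta_j\bar k_0)=2\pi/3$ for $j=1,2$. Hence $k_0\notin\Gamma^*$, while $3k_0$ and $(\omega-1)k_0$ lie in $\Gamma^*$. Throughout, $\alpha\in\CC$, and $U\in C^\infty(\CC)$ satisfies
\[
U(z+\zeta_j)=\bar\omega U(z),\qquad U(\omega z)=\omega U(z).
\]
For $w\in\CC$ and $\gamma\in\Gamma$, the magnetic translations
\[
T^B_wf(z)=e^{-\frac{iB}{2}\Im(\bar wz)}f(z+w),\qquad \sL^B_\gamma=\diag(e_{k_0}(\gamma),1)\,T^B_\gamma
\]
commute with $a_B$ and $\cD_B$, respectively. They satisfy
\begin{equation}\label{eq:cocycle}
T^B_wT^B_{w'}=e^{\frac{iB}2\Im(\bar ww')}T^B_{w+w'}.
\end{equation}

\begin{assumption}[Rational flux]\label{a:flux}
We have $\Lambda=v_1\ZZ\oplus v_2\ZZ$, where $v_j=\lambda_j\zeta_j$ with positive integers $\lambda_j$, and $B=bp/q$, where $q=\lambda_1\lambda_2$ and $p\in\ZZ$.
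\end{assumption}

Then $B|\CC/\Lambda|=2\pi p$, so the translations by $v_1$ and $v_2$ commute. As in \cite{BZ24}, we use the spaces
\begin{align*}
\cF_B(\Lambda)&=\{f\in L^2_{\rm loc}(\CC): T^B_{v_j}f=f,\ j=1,2\},\\
\cH_B(\Lambda)&=\{\psi\in L^2_{\rm loc}(\CC;\CC^2): \sL^B_{v_j}\psi=\psi,\ j=1,2\},
\end{align*}
with the $L^2$ norm on a cell. We drop $\Lambda$ when it is clear. By \eqref{eq:cocycle}, $\cH_{nb}(\Gamma)\subset\cH_{nb}(\Lambda)$ for $n\in\ZZ$.

For $k\in\CC$, we let $a_B+k$ act on $\cF_B$ and $\cD_B+k$ on $\cH_B$, the domains being the $H^1_{\rm loc}$ elements. These are elliptic operators over a compact torus, so they are Fredholm and their kernels consist of smooth functions.

\subsection{Two product rules}
Put $\varphi\wedge\psi=e_{k_0}(\varphi^1\psi^2-\varphi^2\psi^1)$. If $f\in\cF_B$, $\varphi\in\cH_B$ and $\psi\in\cH_{B'}$ are smooth, then $f\psi\in\cH_{B+B'}$ and $\varphi\wedge\psi\in\cF_{B+B'}$. The Leibniz rule gives
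\begin{gather}
(\cD_{B+B'}+k+k')(f\psi)=\big((a_B+k)f\big)\psi+f\,(\cD_{B'}+k')\psi,\label{eq:prod}\\
(a_{B+B'}+k+k'-k_0)(\varphi\wedge\psi)=\big((\cD_B+k)\varphi\big)\wedge\psi+\varphi\wedge(\cD_{B'}+k')\psi.\label{eq:wedge}
\end{gather}
The potential cancels in \eqref{eq:wedge} because its trace is zero.

\subsection{Magic angles and protected states}

\begin{defi}[Multiplicity]
Let $m(\alpha)=\min_{k\in\CC}\dim\ker_{\cH_0(\Gamma)}(\cD_0+k)$. We call $\alpha$ \emph{magic} if $m(\alpha)\geq1$.
\end{defi}

The proof of Proposition \ref{p:tri} will show that for magic $\alpha$ the dimension does not depend on $k$. So $m=1$ and $m=2$ are exactly the simple and the two-fold degenerate magic angles of \cite{BZ24}.

The rotation $R\psi(z)=\psi(\omega z)$ is unitary on $\cH_0(\Gamma)$, and $R\cD_B=\omega\cD_BR$ for all $B$. It forces a zero mode to exist at non-magic angles too \cite{TKV19,BEWZ22}.

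\begin{lemm}[Protected state]\label{l:prot}
For every $\alpha$ there is a nonzero $u_2\in\cH_0(\Gamma)$ with $\cD_0u_2=0$ and $Ru_2=u_2$.
\end{lemm}

\begin{proof}
The restriction $\cD_0:\ker(R-1)\to\ker(R-\omega)$ is Fredholm. Its index does not depend on $\alpha$, since the potential is relatively compact. For $\alpha=0$, Fourier series show that $\ker\cD_0$ and $\ker\cD_0^*$ in $\cH_0(\Gamma)$ are both spanned by $(0,1)^T$. This vector is $R$-invariant, so the index of the restriction is $1$.
\end{proof}

\section{Magnetic Bloch bands and Landau levels}\label{s:landau}

The Bloch bands of $H_B$ are the eigenvalues of the operators $H_{B,k}$ on $\cH_B\times\cH_B$ obtained by replacing $\cD_B$ by $\cD_B+k$ in \eqref{eq:model}. The spectrum of $H_{B,k}$ is discrete, symmetric about $0$, and continuous and $\Lambda^*$-periodic in $k$.

Let $P(k)$ be a smooth family of finite rank orthogonal projections such that $P(k+\eta)=e_{-\eta}P(k)e_\eta$ for $\eta\in\Lambda^*$. The ranges form a vector bundle over $\CC/\Lambda^*$, with Chern number
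\begin{equation}\label{eq:chern}
c_1=\frac{i}{2\pi}\int_{\CC/\Lambda^*}\tr\big(P[\partial_{k_1}P,\partial_{k_2}P]\big)\,dk_1dk_2,\qquad k=k_1+ik_2.
\end{equation}
It is invariant under bundle isomorphisms and additive under direct sums. We have chosen the sign so that the lowest Landau level for $B>0$ has Chern number $-1$, which is the value used in \cite{BZ24}.

Since $[a_B,a_B^*]=2B$, integration by parts gives, on $\cF_B$ as well as on $\cH_B$,
\begin{equation}\label{eq:energy}
\|(a_B+k)^*f\|^2=\|(a_B+k)f\|^2+2B\|f\|^2.
\end{equation}
The next lemma is classical, see \cite{HR85,TKNN82}.

\begin{lemm}[Landau levels]\label{l:landau}
Under Assumption \ref{a:flux}, the following hold on $\cF_B(\Lambda)$.
\begin{enumerate}
\item If $p>0$, then $a_B+k$ is onto, and its kernels form a bundle of rank $p$ with $c_1=-1$. A nonzero element of a kernel is a smooth nowhere vanishing function times an entire function with $p$ zeros modulo $\Lambda$, counted with multiplicity. If $p=1$, the zero can be put at any given point by a choice of $k$.
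\item If $p<0$, then $a_B+k$ is injective, and the kernels of $(a_B+k)^*$ form a bundle of rank $|p|$ with $c_1=1$.
\item If $p=0$, then $a_0+k$ is invertible for $k\notin\Lambda^*$. For $k\in\Lambda^*$ its kernel and cokernel have dimension one.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Surjectivity follows from \eqref{eq:energy}. The solutions of $a_Bf=0$ are
\[
f(z)=\exp\Big(\frac B4\Big(\frac{\bar v_1}{v_1}z^2-|z|^2\Big)\Big)\,g(z/v_1),\qquad g\text{ entire}.
\]
With $\tau=v_2/v_1$, the boundary conditions become
\[
g(t+1)=g(t),\qquad g(t+\tau)=e^{-\pi ip(2t+\tau)}g(t).
\]
Equivalently, $g=\sum_\ell g_\ell e^{2\pi i\ell t}$ with $g_{\ell+p}=e^{\pi i\tau(2\ell+p)}g_\ell$. As $\Im\tau>0$, the series converges for every choice of $g_0,\dots,g_{p-1}$, so $\dim\ker a_B=p$. By the argument principle, a nonzero $g$ has $p$ zeros per cell.

The operator $T^{-B}_{ik/B}$ commutes with every $T^B_w$ and conjugates $a_B$ to $a_B+k$. It thus gives a smooth frame of $\ker(a_B+k)$, and it moves the zeros by $-ik/B$.

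To find $c_1$, write $a=a_B+k$ and let $P$ project onto $\ker a$. Then $1-P=a^*(aa^*)^{-1}a$ and $aa^*P=2BP$. Differentiating $aP=0$ gives
\[
(1-P)\partial_{\bar k}P=0,\qquad X:=(1-P)\partial_kP=-\frac{a^*P}{2B}.
\]
Hence $P[\partial_{k_1}P,\partial_{k_2}P]P=2iP[\partial_{\bar k}P,\partial_kP]P=2iX^*X=iP/B$. Since $|\CC/\Lambda^*|=2\pi B/p$, formula \eqref{eq:chern} gives $c_1=-1$.

(2) We have $\overline{(a_B+k)^*f}=-(a_{-B}-k)\bar f$, so (1) applies. Complex conjugation changes the sign of $c_1$, and $k\mapsto-k$ does not.

(3) The functions $e_\eta$, $\eta\in\Lambda^*$, form an orthogonal eigenbasis with eigenvalues $\eta+k$.
\end{proof}

\section{Flat bands in the chiral limit}\label{s:main}

\subsection{A zero mode without zeros}

\begin{lemm}[Extremal zero mode]\label{l:extremal}
There is a largest integer $n$ such that
\begin{equation}\label{eq:phi}
(\cD_{-nb}+\kappa)\phi=0\quad\text{for some }\kappa\in\CC\text{ and some }\phi\in\cH_{-nb}(\Gamma)\setminus\{0\}.
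\end{equation}
It satisfies $n\geq0$, and for this $n$ no such $\phi$ has a zero.
\end{lemm}

\begin{proof}
For $n=0$ there is a solution, by definition if $\alpha$ is magic and by Lemma \ref{l:prot} in general. By \eqref{eq:energy}, every solution satisfies
\[
2nb\|\phi\|^2\leq\|(a_{-nb}+\kappa)\phi\|^2\leq|\alpha|^2\|U\|_\infty^2\|\phi\|^2.
\]
So there is a largest $n$.

Suppose that $\phi(z_0)=0$ for this $n$. Then $\phi$ vanishes on $z_0+\Gamma$. Lemma \ref{l:landau}(1) provides $k$ and $\vartheta\in\ker_{\cF_b(\Gamma)}(a_b+k)$ with simple zeros on $z_0+\Gamma$ and no others. As $\phi$ is smooth, $\psi=\phi/\vartheta$ is bounded. It belongs to $\cH_{-(n+1)b}(\Gamma)$, and by \eqref{eq:prod}
\[
(\cD_{-(n+1)b}+\kappa-k)\psi=0\quad\text{on }\CC\setminus(z_0+\Gamma).
\]
Cutting a test function off in a disc of radius $\varepsilon$ produces an error $\mathcal O(\varepsilon^{-1}\varepsilon^2)$, because $\psi$ is bounded. So the equation holds on $\CC$ in the sense of distributions, and $\psi$ is smooth by ellipticity. This contradicts the maximality of $n$.
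\end{proof}

\subsection{The triangular form}
Fix $n,\kappa,\phi$ as in Lemma \ref{l:extremal}, and set
\[
k_*=k_0-\kappa,\qquad \phi^\perp=\frac{e_{-k_0}}{|\phi|^2}\big(-\overline{\phi^2},\,\overline{\phi^1}\big)^T.
\]
Then $\phi^\perp$ is a smooth element of $\cH_{nb}(\Gamma)$, and $\phi\wedge\phi^\perp=1$. Under Assumption \ref{a:flux}, the map
\[
G:\cF_{B+nb}(\Lambda)\times\cF_{B-nb}(\Lambda)\to\cH_B(\Lambda),\qquad G(f,g)=f\phi+g\phi^\perp,
\]
is an isomorphism, with inverse $\psi\mapsto(\psi\wedge\phi^\perp,\phi\wedge\psi)$. Both maps preserve $H^1_{\rm loc}$.

\begin{prop}[Triangular form]\label{p:tri}
We have $n=m(\alpha)$. There is a smooth bounded function $r$ such that, for all $k\in\CC$,
\begin{equation}\label{eq:tri}
G^{-1}(\cD_B+k)G=\begin{pmatrix}a_+&r\\0&a_-\end{pmatrix},\qquad
\begin{aligned}a_+&=a_{B+nb}+k-\kappa,\\ a_-&=a_{B-nb}+k-k_*.\end{aligned}
\end{equation}
\end{prop}

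\begin{proof}
Applying \eqref{eq:wedge} to $\phi\wedge\phi^\perp=1$ gives $\phi\wedge(\cD_{nb}+k_*)\phi^\perp=0$. Hence $(\cD_{nb}+k_*)\phi^\perp=r\phi$ with a smooth $r\in\cF_{2nb}(\Gamma)$. Now \eqref{eq:prod} yields
\[
(\cD_B+k)(f\phi+g\phi^\perp)=(a_+f+rg)\phi+(a_-g)\phi^\perp,
\]
which is \eqref{eq:tri}.

Take $B=0$ and $\Lambda=\Gamma$, and apply Lemma \ref{l:landau}. If $n\geq1$, then $a_-$ is injective, so $\dim\ker(\cD_0+k)=\dim\ker a_+=n$ for every $k$. If $n=0$, then $a_+$ and $a_-$ are invertible for $k\notin\{\kappa,k_*\}+\Gamma^*$. In both cases $m(\alpha)=n$.
\end{proof}

\subsection{Multiplicities and Chern numbers}
Let
\[
E_k=\ker_{\cH_B(\Lambda)}(\cD_B+k),\qquad E_k'=\ker_{\cH_B(\Lambda)}(\cD_B+k)^*.
\]
Then $\ker H_{B,k}=E_k\times E_k'$. The first factor consists of the zero modes polarized on the A sublattice, and the second of those polarized on the B sublattice. We call the flat bands \emph{gapped} if the nonzero eigenvalues of $H_{B,k}$ are bounded away from $0$ uniformly in $k$.

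\begin{theo}[Flat bands in a constant field]\label{t:main}
Let Assumption \ref{a:flux} hold with $p>0$, let $\alpha\in\CC$, and put $m=m(\alpha)$.
\begin{enumerate}
\item If $p>mq$, in particular if $\alpha$ is not magic, then $\dim E_k=2p$ and $E'_k=0$ for all $k$. The $2p$ flat bands are gapped and have Chern number $-2$.
\item If $p=mq$, then
\[
(\dim E_k,\dim E'_k)=\begin{cases}(2p,0),&k\notin k_*+\Lambda^*,\\ (2p+1,1),&k\in k_*+\Lambda^*.\end{cases}
\]
One band from above and one from below touch the $2p$ flat bands at $k_*$. The projection onto the flat bands extends smoothly across $k_*$, is A-polarized, and has Chern number $-1$.
\item If $p<mq$, then $\dim E_k=mq+p$ and $\dim E'_k=mq-p$ for all $k$, with $c_1(E)=-1$ and $c_1(E')=1$. The $2mq$ flat bands are gapped and have total Chern number $0$.
\end{enumerate}
\end{theo}

\begin{proof}
The operators $a_\pm$ in \eqref{eq:tri} carry $p\pm mq$ flux quanta through $\CC/\Lambda$. By Lemma \ref{l:landau}(1), $a_+$ has the right inverse $Q=a_+^*(a_+a_+^*)^{-1}$, and $a_+^*$ is injective. Hence \eqref{eq:tri} and its adjoint give isomorphisms
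\begin{align*}
\ker a_+\oplus\ker a_-&\longrightarrow E_k,&(f,g)&\longmapsto G(f-Q(rg),g),\\
\ker a_-^*&\longrightarrow E'_k,& g&\longmapsto (G^*)^{-1}(0,g).
\end{align*}
These formulas are smooth in $k$, and replacing $k$ by $k+\eta$, $\eta\in\Lambda^*$, conjugates them by $e_\eta$. So they are bundle isomorphisms when $p\neq mq$.

The bundle $\ker a_+$ always has rank $p+mq$ and Chern number $-1$. The three cases of the theorem are the three cases of Lemma \ref{l:landau} for $a_-$.
\begin{itemize}
\item If $p>mq$, then $\ker a_-$ has rank $p-mq$ and Chern number $-1$, and $\ker a_-^*=0$.
\item If $p<mq$, then $\ker a_-=0$, and $\ker a_-^*$ has rank $mq-p$ and Chern number $1$.
\item If $p=mq$, then $\ker a_-$ and $\ker a_-^*$ are lines for $k\in k_*+\Lambda^*$ and vanish otherwise. Off this set $E_k=\phi\cdot\ker a_+$, and the right-hand side is a smooth bundle over the whole torus, isomorphic to $\ker a_+$.
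\end{itemize}
This gives all dimensions and Chern numbers.

If $p\neq mq$, then $\dim\ker H_{B,k}$ is constant. The smallest positive eigenvalue is then continuous on $\CC/\Lambda^*$, so it has a positive minimum. If $p=mq$, the dimension jumps by two at $k_*$. By the symmetry of the spectrum, exactly one positive and one negative eigenvalue tend to $0$ there.
\end{proof}

For example, when $q<p<2q$ the flat bands have Chern number $-2$ at a simple magic angle and $0$ at a two-fold degenerate one.

\section{Bloch functions and the band touching}\label{s:explicit}

The exchange of layers, $S\psi(z)=e_{-k_0}(z)\,(\psi^2(-z),-\psi^1(-z))^T$, preserves $\cH_B(\Gamma)$ for $B\in b\ZZ$ and satisfies
\begin{equation}\label{eq:S}
(\cD_B+k_0-k)S=-S(\cD_B+k).
\end{equation}
Take any $u_2$ as in Lemma \ref{l:prot} and put $u_1=Su_2$, so that $(\cD_0+k_0)u_1=0$. Let Assumption \ref{a:flux} hold with $p>0$. By \eqref{eq:prod},
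\begin{equation}\label{eq:V}
V_k:=u_1\cdot\ker(a_B+k-k_0)+u_2\cdot\ker(a_B+k)\subset E_k.
\end{equation}

\subsection{Away from magic angles}

\begin{prop}\label{p:nonmagic}
If $\alpha$ is not magic, then the sum in \eqref{eq:V} is direct and $V_k=E_k$ for all $k$.
\end{prop}

\begin{proof}
Here $n=0$, so $u_2$ has no zeros by Lemma \ref{l:extremal}. By \eqref{eq:wedge}, $u_1\wedge u_2$ is periodic and holomorphic, hence constant. If it were zero, then $u_1=gu_2$ with $0\neq g\in\ker_{\cF_0(\Gamma)}(a_0+k_0)$, contrary to $k_0\notin\Gamma^*$. So $u_1$ and $u_2$ are linearly independent at every point, and $\dim V_k=2p=\dim E_k$.
\end{proof}

\begin{rem}[Dependence on $\alpha$]
As in \cite{BEWZ22,BZ24}, one can choose $u_2$, and hence $u_1$, real-analytic in $\alpha\in\RR$. Rellich's theorem \cite[Theorem VII.3.9]{Ka} says that a self-adjoint analytic family with fixed domain and compact resolvent has an analytic orthonormal eigenbasis with analytic eigenvalues. Apply it to $\cD_0^*\cD_0$ on $\ker(R-1)$. For each $\alpha$ one of the countably many eigenvalues vanishes, by Lemma \ref{l:prot}, so one of them vanishes identically.

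For magic $\alpha$ and $p>mq$, the space $E_k$ is described in \cite{BZ24} by $2p$ orthonormal functions $X_k(\alpha)$ that are real-analytic in $\alpha$ and span $E_k$ at non-magic $\alpha$. The magic $\alpha$ form a discrete set by the analytic Fredholm theorem, since $\cD_0+k$ is invertible for $\alpha=0$ and generic $k$. So $X_k(\alpha)\subset E_k$ for all real $\alpha$ by continuity. By Theorem \ref{t:main}(1), these functions span $E_k$ whenever $p>mq$.
\end{rem}

\subsection{At the critical flux}

\begin{prop}\label{p:critical}
Let $m=m(\alpha)\geq1$ and $p=mq$.
\begin{enumerate}
\item We have $k_*\equiv i+\frac{3i}{2}m\pmod{\Gamma^*}$. Thus $k_*\equiv-i/2$ for odd $m$ and $k_*\equiv i$ for even $m$.
\item If $m\leq2$, then $V_k=E_k$ for $k\notin k_*+\Lambda^*$, while $\dim V_{k_*}=2p-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $B=-mb$ and $\Lambda=\Gamma$ in \eqref{eq:tri}. Then $a_-$ is injective and $a_+=a_0+k-\kappa$. So $\cD_{-mb}+k$ has a kernel in $\cH_{-mb}(\Gamma)$ only for $k\equiv\kappa$. By \eqref{eq:S}, this implies $\kappa\equiv k_0-\kappa=k_*$.

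Let $h=\frac{3m}2k_0$. For $j=1,2$, the function $\psi=e_h\phi$ satisfies $\sL^{-mb}_{\zeta_j}\psi=(-1)^m\psi$. By \eqref{eq:cocycle} the same holds for $\zeta_3=-\zeta_1-\zeta_2$. The rotation $R$ permutes these three conditions. Therefore $e_{-h}R\psi$ lies in $\cH_{-mb}(\Gamma)$, and it is annihilated by $\cD_{-mb}+h+\bar\omega(\kappa-h)$. It follows that $(1-\bar\omega)(\kappa-h)\in\Gamma^*$, and multiplying by $1-\omega$ gives $3\kappa\equiv3h$. Since $2\kappa\equiv k_0$ and $2h\in\Gamma^*$, we obtain $\kappa\equiv-h-k_0=i+\frac{3i}2m$.

(2) By \eqref{eq:tri} at zero field, $u_j=s_j\phi$, where $s_1\in\ker(a_{mb}+k_*)$ and $s_2\in\ker(a_{mb}-\kappa)$ lie in $\cF_{mb}(\Gamma)$. Each $s_j$ has $m$ zeros in $\CC/\Gamma$, by Lemma \ref{l:landau}(1).

We claim that they have no common zero $w$. Otherwise, since $Ru_2=u_2$ and $u_1=Su_2$, both vanish on the orbit of $w$ in $\CC/\Gamma$ under the sixth roots of unity. This orbit then has at most two points. If it has two, they are all the zeros of $s_1$ and of $s_2$, and they are simple. Then $s_1/s_2\in\ker_{\cF_0(\Gamma)}(a_0+k_0)=0$, which is absurd. If it has one, then $w\equiv0$, and near $0$ we have $u_2=z^\ell(c+o(1))$ with $c\neq0$ and $\ell\in\{1,2\}$. This contradicts $Ru_2=u_2$.

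Now let $u_1f_1+u_2f_2=0$, with $f_1,f_2$ in the two kernels in \eqref{eq:V}. By the claim, such pairs are exactly
\[
(f_1,f_2)=(gs_2,-gs_1),\qquad g\in\ker_{\cF_0(\Lambda)}(a_0+k-k_*).
\]
Lemma \ref{l:landau}(3) and Theorem \ref{t:main}(2) finish the proof.
\end{proof}

\begin{rem}[Comparison with \cite{BZ24}]\label{rem:compare}
Theorem \ref{t:main} and this section give Theorems 3--5 of the arXiv version of \cite{BZ24}, with three corrections.
\begin{enumerate}
\item Theorems 4(2) and 5(2) there state that the Chern number at $p=mq$ is $-2$. This is the Chern number of $\ker(a_B+k-k_0)\oplus\ker(a_B+k)$. But the map $(f_1,f_2)\mapsto u_1f_1+u_2f_2$ from that bundle to the flat bands loses rank at $k_*$, by Proposition \ref{p:critical}(2), so it does not identify the two bundles. The integral \eqref{eq:chern} is unaffected by the single point $k_*$, and Theorem \ref{t:main}(2) shows that it equals $-1$. The case does occur, since simple magic angles exist \cite[Theorem 3]{BHZ23a}.
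\item The touching points are given there as $i/2$ and $-i$. These are the values of $-k_*$, so they belong to the fibres $\cD_B-k$. For the fibres $\cD_B+k$, the symmetry \eqref{eq:S} already forces $2k_*\equiv-i$.
\item In Theorem 5(1) and 5(2) there, the numbers $p$ and $2$ of flat bands should read $2p$ and $4$, in agreement with the index $2p$ computed in that paper.
\end{enumerate}
\end{rem}

\end{document}
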